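\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[The supremum of a unimodal L\'evy process]{The supremum of a unimodal
L\'evy process: a universal Harnack inequality and sharp boundary estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
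We prove that the density $f_T$ of the supremum of a symmetric unimodal L\'evy
process satisfies $xf_T'(x)\le 32f_T(x)$ at every time $T$. Compound Poisson
processes are excluded, but no scaling or smoothness is assumed. It follows that
condition (H) of Bogdan, Grzywny and Ryznar holds, with an absolute constant, for
all isotropic unimodal processes and for all isotropic processes in dimension at
least three. In the plane, isotropy alone is not sufficient. We deduce that the
survival probability in a $C^{1,1}$ set equals that in a half-space up to a
relative error of optimal order, with a constant depending only on the dimension.
The proof combines the stick-breaking representation of the concave majorant,
Khinchine's representation of unimodal laws and a finite-dimensional integration
by parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\ge0}$ be a real L\'evy process with
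$\E[e^{i\xi X_t}]=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\frac{\sigma^2\xi^2}{2}+\int_\R(1-\cos\xi y)\,\nu(y)\,dy .
\]
\begin{assumption*}[U]
The L\'evy density $\nu$ is even and non-increasing on $(0,\infty)$. Moreover,
$\sigma>0$ or $\int\nu=\infty$.
\end{assumption*}
\noindent Write $\ov X_T:=\sup_{s\in[0,T]}X_s$ and $F_T(x):=\p(\ov X_T\le x)$,
and let $V$ be the renewal function of the ascending ladder height process of
$X$. Our main result, Theorem~\ref{thm:main} below, is a differential Harnack
inequality for the density of $\ov X_T$, with one constant for all such processes
and all times.

The motivation comes from potential theory. If $X$ is a coordinate of an isotropic
L\'evy process in $\R^d$, then $V$ describes the probability of survival in a
half-space. One expects it to describe the boundary behaviour in every smooth
domain. Bogdan, Grzywny and Ryznar~\cite{BGR} proved estimates of this kind under
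the hypothesis that for each $r>0$ there is $H_r<\infty$ such that
\begin{equation}\tag{H}\label{eq:H}
V(z)-V(y)\le H_r\,V'(x)(z-y)\qquad\text{whenever }0<x\le y\le z\le5x\le5r.
\end{equation}
They call it (H$^*$) if $H_r$ is bounded. They verified~\eqref{eq:H} for Brownian
motions subordinated by special subordinators, for processes with a Gaussian
component, and under weak scaling conditions on the exponent. The general unimodal
case was left undecided and, as far as we know, has remained open. We show that
(H$^*$) always holds in this case. We then use the inequality at a fixed time to
obtain an estimate in smooth domains that is asymptotically exact
(Theorem~\ref{thm:bdry}).

Our approach comes from the work of Gonz\'alez C\'azares, Kohatsu-Higa and
Mijatovi\'c~\cite{GKM} on the joint density of a stable process and its supremum.
They write $\ov X_T$ as the sum of the positive heights of the faces of the
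concave majorant~\cite{PUB} and keep finitely many faces. Each height is factorised
into an elementary random variable and an independent remainder. They then
integrate by parts in the elementary variables, using a differential operator that
reproduces the sum. We follow this plan, with Khinchine's representation of
unimodal laws in place of the Chambers--Mallows--Stuck representation.

One step has to change. The weights in~\cite{GKM} grow with the number of faces,
and a multilevel telescoping sum offsets this growth. That yields absolute bounds,
whereas~\eqref{eq:H} compares a density with its own value, which may be extremely
small. We therefore remove the growth. In the differential operator we replace
each height by its conditional mean given the sum. By log-concavity, the resulting
weight only counts faces of one particular size. A change of sign turns these into
descending faces, and the expected number of descending faces of any given size is
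bounded by an absolute constant.

Sharp bounds on $F_T$ and $V$ are known for all symmetric processes~\cite{KMR,BGR},
and so is the expected exit time from an interval~\cite{GR}. Less is known about
the derivatives. Absolute continuity of the supremum is studied in~\cite{Cha} and,
for jump diffusions, in~\cite{NS}. When the transition densities are bounded, the
continuity of $F_T'$ is reduced to that of $V'$ in~\cite{CM}. Pointwise estimates
of $V'$ for subordinate Brownian motions rest on the theory of Bernstein
functions~\cite{KMR,KM}. Boundary estimates in higher dimensions have been obtained
under structural or scaling assumptions on the L\'evy measure, see
e.g.~\cite{KSV,KM,CKK,RW}. In non-convex sets, the upper bounds of~\cite{BGR} also
depend on a lower bound for the tail of the L\'evy measure. We need none of these
assumptions. The idea of composing a half-line solution with the distance to the
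boundary is taken from~\cite{KSV,BGR}. We apply it to the time-dependent function
$F_t$ instead of $V$, which Theorem~\ref{thm:main} makes possible.

\subsection{Organisation}
Section~\ref{sec:results} states the theorems and derives their corollaries.
Section~\ref{sec:tools} sets up the approximation and the integration by parts,
and ends with the bound on the weights, Proposition~\ref{prop:weight}.
Theorems~\ref{thm:main} and~\ref{thm:bdry} are proved in Sections~\ref{sec:proof1}
and~\ref{sec:proof2}. The technical estimates used there are established in
Section~\ref{sec:tech}. Section~\ref{sec:final} comments on the scope of the
method, and the Appendix contains the planar counterexample.

\section{Main results and applications}\label{sec:results}

\begin{thm}\label{thm:main}
Assume {\normalfont(U)} and let $T>0$. Then $\ov X_T$ has a density $f_T$ such that
\[
x\mapsto x^{-32}f_T(x)\qquad\text{is non-increasing on }(0,\infty).
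\]
Equivalently, $xf_T'\le32f_T$ in the sense of distributions on $(0,\infty)$.
\end{thm}

There is no matching lower bound: for standard Brownian motion,
$xf_T'(x)/f_T(x)=-x^2/T$.

The applications are expressed through Pruitt's function
\[
h(r):=\frac{\sigma^2}{r^2}+\int_\R\min\Big\{1,\frac{y^2}{r^2}\Big\}\nu(y)\,dy,
\qquad r>0 .
\]
The function $h(r)$ is non-increasing and $r^2h(r)$ is non-decreasing. Discarding
the jumps larger than $r$ and applying Kolmogorov's inequality to the rest gives
\begin{equation}\label{eq:pruitt}
\p\Big(\sup_{s\le t}|X_s|\ge r\Big)\le th(r),\qquad
\E\big[\min\{1,X_t^2/r^2\}\big]\le th(r).
\end{equation}

We also use three known facts. They hold for every non-zero symmetric L\'evy
process that is not compound Poisson. Normalise $V$ so that the ladder time process
has Laplace exponent $\sqrt q$. First, by~\cite[\S3--4]{KMR} and~\cite[\S2]{BGR},
\begin{equation}\label{eq:known}
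F_t(x)\asymp G_t(x):=\min\big\{1,(th(x))^{-1/2}\big\},\qquad
V(x)\asymp h(x)^{-1/2},\qquad t,x>0,
\end{equation}
where $\asymp$ means that the ratio lies between two positive absolute constants.
Second, by~\cite[Ch.~VI]{Ber},
\begin{equation}\label{eq:Vlimit}
V(x)=\lim_{q\downarrow0}q^{1/2}\int_0^\infty e^{-qT}F_T(x)\,dT .
\end{equation}
Third, differentiating Fristedt's formula~\cite[Ch.~VI]{Ber} for the Laplace
transform of $V$ gives the convolution identity familiar from infinitely divisible
laws~\cite{SvH}:
\begin{equation}\label{eq:steutel}
x\,V(dx)=\big((u\,\mu(du))*V\big)(dx),\qquad
\mu(du):=\int_0^\infty\p(X_t\in du)\frac{dt}{t}\quad\text{on }(0,\infty).
\end{equation}

\begin{cor}\label{cor:density}
Assume {\normalfont(U)}. There is an absolute constant $C$ such that, for all
$T,x>0$ and $a\in\R$,
\begin{gather}
f_T(x)\le Cx^{-1}\min\big\{Th(x),(Th(x))^{-1/2}\big\},\label{eq:density}\\
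F_T(a+x)-F_T(a)\le C(Th(x))^{-1/2}.\label{eq:window}
\end{gather}
\end{cor}

\begin{proof}
On $[x/2,x]$ we have $f_T\ge2^{-32}f_T(x)$. Hence
$xf_T(x)\le2^{33}\p(x/2\le\ov X_T\le x)$, and~\eqref{eq:density} follows
from~\eqref{eq:pruitt} and~\eqref{eq:known}. If $a<x$, the left side
of~\eqref{eq:window} is at most $F_T(2x)$ and~\eqref{eq:known} applies. If $a\ge x$,
integrate over $y\in(a,a+x)$ the bound
$f_T(y)\le C(Ty^2h(y))^{-1/2}\le C(Tx^2h(x))^{-1/2}$.
\end{proof}

Now let $Y$ be a non-zero isotropic L\'evy process in $\R^d$ that is not compound
Poisson. Denote its L\'evy measure by $\Pi$ and its first coordinate by $X$. Then
$X$ satisfies (U) in each of the following cases:
\begin{itemize}
\item[(i)] $Y$ is unimodal, i.e. $\Pi$ has a radially non-increasing density;
\item[(ii)] $d\ge3$.
\end{itemize}
Indeed, $\Pi$ is a mixture of uniform laws on centred balls in case (i), and on
centred spheres in case (ii). Each of these laws projects to an even density that
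is non-increasing on $(0,\infty)$.

\begin{cor}\label{cor:H}
Assume {\normalfont(U)}. Then $V\in C^1(0,\infty)$ and $x^{-32}V'(x)$ is
non-increasing. In particular, in cases {\normalfont(i)} and {\normalfont(ii)},
condition~\eqref{eq:H} holds with $H_r=5^{32}$ for all $r>0$.
\end{cor}

\begin{proof}
The inequality $xf_T'\le32f_T$ is linear and stable under vague convergence.
By~\eqref{eq:Vlimit} it passes to the measure $V(dx)$ on $(0,\infty)$, and
$V(0+)=0$ by~\eqref{eq:known}. Thus $V$ has a density $v$ with $x^{-32}v(x)$
non-increasing. By Lemma~\ref{lem:scales} below, $u\,\mu(du)$ has a bounded
density. Hence~\eqref{eq:steutel} represents $xv(x)$ as the convolution on
$(0,\infty)$ of a bounded function and a locally integrable one. Such a convolution
is continuous. Finally, $V'\le5^{32}V'(x)$ on $[x,5x]$.
\end{proof}

The restriction $d\ge3$ in (ii) is necessary: the Appendix gives an isotropic
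process in the plane for which~\eqref{eq:H} fails.

An open set $D\subsetneq\R^d$ is $C^{1,1}$ \emph{at scale} $r$ if each boundary
point lies on the boundaries of two open balls of radius $r$, one contained in $D$
and the other in its complement. Put $\delta_D(x):=\mathrm{dist}(x,D^c)$ and
$\tau_D:=\inf\{t\ge0:Y_t\notin D\}$. Note that $F_t(a)$ is the probability that $Y$
survives up to time $t$ in a half-space when started at distance $a$ from its
boundary.

\begin{thm}\label{thm:bdry}
Let $Y$ be an isotropic L\'evy process in $\R^d$ whose first coordinate satisfies
{\normalfont(U)}, and let $D$ be $C^{1,1}$ at scale $r$. There is a constant $C$,
depending only on $d$, such that
\begin{equation}\label{eq:bdry}
\bigg|\frac{\p^x(\tau_D>t)}{F_t(\delta_D(x))}-1\bigg|\le C\sqrt{th(r)}
\qquad\text{for all }x\in D\text{ and }0<t<1/h(r).
\end{equation}
\end{thm}

The order of the error cannot be improved in general. For standard Brownian motion
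outside a ball of radius $r$ in $\R^3$, the survival probability from distance $a$
is $1-\frac{r}{r+a}(1-F_t(a))$. As $a\to0$, the left side of~\eqref{eq:bdry} tends
to $\sqrt{\pi t/2}/r=\sqrt{\pi th(r)/2}$.

\begin{cor}\label{cor:exit}
In the setting of Theorem~\ref{thm:bdry}, suppose that
$\mathrm{diam}\,D\le\Lambda r$. There is a constant $C$, depending only on $d$ and
$\Lambda$, such that
\[
C^{-1}V(r)V(\delta_D(x))\le\E^x[\tau_D]\le C\,V(r)V(\delta_D(x)),\qquad x\in D .
\]
\end{cor}

\begin{proof}
Put $a:=\delta_D(x)$, $u(t):=\p^x(\tau_D>t)$ and $t_0:=c/h(r)$, with $c=c(d)>0$
small. By~\eqref{eq:bdry} and~\eqref{eq:known}, $u(t)$ is comparable to $G_t(a)$ on
$(0,t_0]$. As $G_t(a)$ is non-increasing and $\sqrt t\,G_t(a)$ is non-decreasing in
$t$, the integral $\int_0^{t_0}u$ is comparable to $t_0G_{t_0}(a)$.

By~\eqref{eq:conc} below, $\p^y(\tau_D>144/h(\Lambda r))\le1/2$ for all $y\in D$.
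The Markov property then gives $\sup_y\E^y[\tau_D]\le288\Lambda^2/h(r)$ and
$\int_{t_0}^\infty u\le Ct_0u(t_0)$. Hence $\E^x[\tau_D]$ is comparable to
$t_0G_{t_0}(a)$. Since $a\le\Lambda r$, this is comparable to $(h(r)h(a))^{-1/2}$,
and we conclude by~\eqref{eq:known}.
\end{proof}

The function $\E^x[\tau_D]$ is the torsion function of the generator of $Y$ in $D$.
Corollary~\ref{cor:exit} therefore gives the optimal boundary decay and a Hopf-type
lower bound for every radially non-increasing L\'evy kernel of infinite mass. For
example, the decay is $|\log\delta_D|^{-1/2}$ for the kernel
$|z|^{-d}\mathbf 1_{\{|z|<1\}}$.

\section{Tools: approximation method and integration by parts}\label{sec:tools}

\subsection{Approximation method for $\ov X_T$}

Fix $T>0$. Let $(\ell_i)_{i\ge1}$ be the uniform stick-breaking process on $[0,T]$:
given its predecessors, $\ell_i$ is uniform on $(0,T-\sum_{j<i}\ell_j)$. Given
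$(\ell_i)_{i\ge1}$, let $(\xi_i)_{i\ge1}$ be independent, with $\xi_i$ distributed as
$X_t$ at $t=\ell_i$. By~\cite[Thm~1]{PUB}, the pairs $(\ell_i,\xi_i)$ have the law of
the lengths and heights of the faces of the concave majorant of $X$ on $[0,T]$, in
size-biased order. Hence $\ov X_T$ has the law of $\sum_i\max\{\xi_i,0\}$.

Under (U), $X_t$ has an even density $p_t$ that is non-increasing on
$(0,\infty)$~\cite[Thms~27.7 \& 54.2]{Sato}. By Khinchine's
theorem~\cite[\S V.9]{Fel}, $X_t$ has the law of $\theta UR(t)$. Here the three
factors are independent, $\theta=\pm1$ is a fair sign, $U$ is uniform on $(0,1)$ and
$R(t)>0$. We may thus take
\[
\xi_i=\theta_iU_iR_i,
\]
where the signs $\theta_i$ and the uniform variables $U_i$ are independent of each
other and of $(\ell_j,R_j)_{j\ge1}$. Given the lengths, the $R_i$ are independent
and $R_i$ has the law of $R(t)$ at $t=\ell_i$.

For $\ve>0$, define
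\begin{equation}\label{eq:approx}
N_\ve:=\{i:\ell_i>\ve\},\qquad P_\ve:=\{i\in N_\ve:\theta_i=1\},\qquad
S^\ve:=\sum_{i\in P_\ve}R_iU_i .
\end{equation}
The set $N_\ve$ has at most $T/\ve$ elements. As $\ve\downarrow0$, the variable
$S^\ve$ increases to a copy of $\ov X_T$. The limit is a.s. positive, because
infinitely many signs equal $1$. We select faces by length, and not by index as
in~\cite{GKM}, so that the approximation does not depend on their order.

\subsection{Finite-dimensional integration by parts}

In this subsection the numbers $R_i>0$ are fixed. For a finite non-empty set $P$,
let $g_P$ be the density of $S_P:=\sum_{i\in P}R_iU_i$. We take the version that is
continuous and positive on $(0,\sum_{i\in P}R_i)$ and zero elsewhere. It is
log-concave, being a convolution of log-concave functions~\cite{Pre}. Set
$g_\emptyset:=0$ and
\[
\omega(s):=\min\{s,1/s\},\qquad s>0 .
\]

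The direct analogue of the operator in~\cite{GKM} is
$\sum_{i\in P}U_i\partial_{U_i}$, which maps $S_P$ to itself. It leads to the bound
$xg_P'\le(|P|-1)g_P$, which degenerates as $\ve\to0$. Replacing the coefficient
$U_i$ by $\E[U_i\,|\,S_P]$ gives another operator that maps $S_P$ to itself. The
following lemma controls the terms that it produces.

\begin{lem}\label{lem:logconcave}
Let $\varphi:[0,\infty)\to[0,\infty)$ be log-concave, compactly supported and
continuous at $0$, with $\varphi(0)>0$. For $R>0$, put
\[
\varrho:=\sup\{u:\varphi(u)\ge\varphi(0)/e\}\in(0,\infty),\qquad
m(R):=\frac{\int_0^Ru\varphi(u)\,du}{\int_0^R\varphi(u)\,du}.
\]
Then
\[
\frac{m(R)}{R}\big(\varphi(0)-\varphi(R)\big)\le2\varphi(0)\,\omega(R/\varrho).
\]
\end{lem}

\begin{proof}
The function $\lambda:=\log(\varphi/\varphi(0))$ is concave and $\lambda(0)=0$. If
$R<\varrho$, concavity gives $\lambda(R)\ge-R/\varrho$. Thus
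$\varphi(0)-\varphi(R)\le\varphi(0)R/\varrho$, and the claim follows from
$m(R)\le R$.

Let $R\ge\varrho$. For $u>\varrho$ we have $\lambda(u)<-1$, so the slope of $\lambda$
to the right of $u$ is at most $-1/u$. Letting $u\downarrow\varrho$ shows that
$\varphi(u)e^{u/\varrho}$ is non-increasing on $(\varrho,\infty)$. Let $Z$ have
density proportional to $\varphi$ on $(0,R)$. Given $Z>\varrho$, the variable
$Z-\varrho$ is then stochastically smaller than an exponential variable of mean
$\varrho$. Hence $m(R)=\E[Z]\le2\varrho$, and the claim follows from
$\varphi(R)\ge0$.
\end{proof}

When $g_P(x)>0$, let $\varrho_P(x)$ be the number $\varrho$ associated with
$\varphi(u)=g_P(x-u)$. Otherwise set $\varrho_P(x):=1$.

\begin{prop}\label{prop:ibp}
For every finite set $P$ and every non-negative $\chi\in C_c^\infty(0,\infty)$,
\begin{equation}\label{eq:ibp}
-\int_0^\infty(x\chi(x))'g_P(x)\,dx\le2\int_0^\infty\chi(x)\sum_{i\in P}
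g_{P\setminus\{i\}}(x)\,\omega\bigg(\frac{R_i}{\varrho_{P\setminus\{i\}}(x)}\bigg)dx .
\end{equation}
\end{prop}

\begin{proof}
The left side equals $0$ if $P=\emptyset$ and $-\chi(R_i)$ if $P=\{i\}$. Let
$|P|\ge2$. For each $i\in P$ we have
$g_P(x)=R_i^{-1}\int_0^{R_i}g_{P\setminus\{i\}}(x-u)\,du$. Hence $g_P$ is Lipschitz,
the left side of~\eqref{eq:ibp} equals $\int\chi(x)\,xg_P'(x)\,dx$, and
\begin{equation}\label{eq:derivative}
g_P'(x)=R_i^{-1}\big(g_{P\setminus\{i\}}(x)-g_{P\setminus\{i\}}(x-R_i)\big)
\qquad\text{for a.e. }x.
\end{equation}
It suffices to bound $xg_P'(x)$ at almost every $x$ with $g_P'(x)>0$. At such a
point, \eqref{eq:derivative} gives $g_{P\setminus\{i\}}(x)>0$ for all $i\in P$, and
so $g_P(x)>0$. The conditional means
\[
m_i(x):=\E[R_iU_i\,|\,S_P=x]
=\frac{\int_0^{R_i}u\,g_{P\setminus\{i\}}(x-u)\,du}
{\int_0^{R_i}g_{P\setminus\{i\}}(x-u)\,du}
\]
add up to $x$. Multiplying~\eqref{eq:derivative} by $m_i(x)$ and summing yields
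\[
xg_P'(x)=\sum_{i\in P}\frac{m_i(x)}{R_i}
\big(g_{P\setminus\{i\}}(x)-g_{P\setminus\{i\}}(x-R_i)\big).
\]
Now apply Lemma~\ref{lem:logconcave} to the $i$-th term, with
$\varphi(u)=g_{P\setminus\{i\}}(x-u)$.
\end{proof}

We return to random $R_i$. Let $\G$ be the $\sigma$-algebra generated by the point
measure $\sum_{i:\theta_i=1}\delta_{(\ell_i,R_i)}$. It records the ascending faces
but not their indices. The next result, proved in Subsection~\ref{subsec:weight},
says that few descending faces have a prescribed size.

\begin{prop}\label{prop:weight}
For every $\G$-measurable random variable $\varrho$ with values in $(0,\infty)$,
\[
\E\bigg[\sum_{i:\theta_i=-1}\omega(R_i/\varrho)\,\bigg|\,\G\bigg]\le16
\qquad\text{a.s.}
\]
\end{prop}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Fix a non-negative $\chi\in C_c^\infty(0,\infty)$, extended by zero to $\R$, and put
$\widetilde\chi(x):=(x\chi(x))'$. Write $N=N_\ve$ and $P=P_\ve$. Given
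$(\ell_i,R_i,\theta_i)_{i\ge1}$, the law of $S^\ve$ on $(0,\infty)$ has density
$g_P$. Proposition~\ref{prop:ibp} gives
\begin{equation}\label{eq:step1}
-\E[\widetilde\chi(S^\ve)]\le2\int_0^\infty\chi(x)\,
\E\bigg[\sum_{i\in P}g_{P\setminus\{i\}}(x)\,
\omega\bigg(\frac{R_i}{\varrho_{P\setminus\{i\}}(x)}\bigg)\bigg]dx .
\end{equation}
Given $(\ell_i,R_i)_{i\ge1}$, the set $P$ is a uniformly distributed subset of the
finite set $N$. The map $(P,i)\mapsto(P\setminus\{i\},i)$ is a bijection from the
pairs with $i\in P$ onto the pairs with $i\in N\setminus P$. The expectation on the
right side of~\eqref{eq:step1} therefore equals
\[
\E\bigg[g_P(x)\sum_{i\in N\setminus P}
\omega\bigg(\frac{R_i}{\varrho_P(x)}\bigg)\bigg].
\]
Both $g_P(x)$ and $\varrho_P(x)$ are $\G$-measurable, and $\theta_i=-1$ for
$i\in N\setminus P$. By Proposition~\ref{prop:weight}, this expectation is at most
$16\,\E[g_P(x)]$. Hence
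\[
-\E[\widetilde\chi(S^\ve)]\le32\,\E[\chi(S^\ve)].
\]

The constant does not depend on $\ve$. By dominated convergence, the same
inequality holds for $\ov X_T$. It states that the law $\mathsf m$ of $\ov X_T$
satisfies $x\mathsf m'\le32\mathsf m$ as a distribution on $(0,\infty)$, that is,
$(x^{-32}\mathsf m)'\le0$. A distribution with non-positive derivative is a
non-increasing function. Since $\ov X_T>0$ a.s., the theorem follows.\qed

\section{Proof of Theorem~\ref{thm:bdry}}\label{sec:proof2}

In this section $C$ depends only on $d$. Let $\A$ and $\A_1$ be the generators of
$Y$ and $X$, acting on $C_b^2$. Summing over the coordinates gives
\begin{equation}\label{eq:hd}
\frac{\sigma^2}{s^2}+\int_{\R^d}\min\Big\{1,\frac{|z|^2}{s^2}\Big\}\Pi(dz)
\le d\,h(s),\qquad s>0 .
\end{equation}

\subsection*{Step 1: reduction to spheres}
Suppose that $\delta_D(x)\ge r/4$. By~\eqref{eq:pruitt}, applied to each coordinate,
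both $\p^x(\tau_D>t)$ and $F_t(\delta_D(x))$ lie in $[1-Cth(r),1]$. The second is at
least $1/C$ by~\eqref{eq:known}, so~\eqref{eq:bdry} holds.

If $\delta_D(x)<r/4$, take the two balls at a boundary point nearest to $x$. The set
$D$ contains the inner ball and is contained in the exterior of the outer one. The
point $x$ is at the same distance from the boundaries of all three sets. By
monotonicity we may thus assume that $D=\{|y|<r\}$ or $D=\{|y|>r\}$, and that
$a:=\delta_D(x)<r/4$.

Let $\delta(y)=\pm(r-|y|)$, with the sign chosen so that $\delta>0$ on $D$. We modify
$\delta$ on $\{|y|<r/4\}$ to make it smooth, keeping its sign and keeping
$|\delta|\ge r/2$ there. Put $\U:=\{0<\delta<r/2\}$. The following estimate is proved
in Subsection~\ref{subsec:curv}.

\begin{lem}\label{lem:curv}
Let $\phi\in C_b^2(\R)$ be non-decreasing with values in $[0,1]$. Suppose that
$\phi(b+s)-\phi(b)\le\beta h(s)^{-1/2}$ for all $b\in\R$ and $s>0$. Then
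\[
\big|\A(\phi\circ\delta)(y)-(\A_1\phi)(\delta(y))\big|
\le C\big(\beta\sqrt{h(r)}+h(r)\big),\qquad y\in\U .
\]
\end{lem}

\subsection*{Step 2: an approximate solution}
Let $\tau_+$ be the exit time of $X$ from $(0,\infty)$. By symmetry and the
continuity of $F_t$, we have $F_t(b)=\p^b(\tau_+>t)$ for $t,b>0$. Also $F_t(b)=0$
for $b\le0$. Let $\zeta$ be a smooth probability density with compact support in
$(0,\eta)$, and define
\[
\phi(t,b):=\iint F_{t+w}(b+v)\,\zeta(w)\zeta(v)\,dw\,dv,\qquad t\ge0,\ b\in\R .
\]
This function is smooth with bounded derivatives, and
$F_{t+\eta}(b)\le\phi(t,b)\le F_t(b+\eta)$. We claim that
\begin{equation}\label{eq:heat}
\partial_t\phi(t,b)=\A_1\phi(t,b)\qquad\text{for }b\ge0 .
\end{equation}
Indeed, $\zeta_b:=\zeta(\cdot-b)$ belongs to $C_c^\infty(0,\infty)$, so Dynkin's
formula gives, for $v>0$,
\[
\E^v[\zeta_b(X_t);t<\tau_+]
=\zeta_b(v)+\int_0^t\E^v[\A_1\zeta_b(X_s);s<\tau_+]\,ds .
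\]
Integrate in $v$ and use the symmetry of the killed
semigroup~\cite[Ch.~II]{Ber}. This yields
\[
\int_\R F_t\,\zeta_b=1+\int_0^t\Big(\int_\R F_s\,\A_1\zeta_b\Big)ds.
\]
As $\A_1$ is symmetric and commutes with translations, averaging in time
gives~\eqref{eq:heat}.

By~\eqref{eq:window}, the function $\phi(t,\cdot)$ satisfies the hypothesis of
Lemma~\ref{lem:curv} with $\beta=Ct^{-1/2}$. Hence $\Phi(t,y):=\phi(t,\delta(y))$
satisfies, uniformly in $\eta$,
\begin{equation}\label{eq:error}
|(\A-\partial_t)\Phi(t,y)|\le C\sqrt{h(r)/t},\qquad y\in\U,\quad 0<t<1/h(r).
\end{equation}

\subsection*{Step 3: a Volterra inequality}
Put $u(t):=\p^x(\tau_D>t)$ and $\varsigma:=\tau_\U\le\tau_D$. Fix $t<1/h(r)$ with
$\p^x(\varsigma=t)=0$, and let $E:=\{\varsigma\le t,\ \delta(Y_\varsigma)\ge r/2\}$.
Dynkin's formula for $\Phi(t-s,Y_s)$ and~\eqref{eq:error} give
\begin{equation}\label{eq:dynkin}
\big|\E^x[\Phi(t-t\wedge\varsigma,Y_{t\wedge\varsigma})]-\Phi(t,x)\big|
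\le C\sqrt{h(r)}\int_0^t\frac{u(s)}{\sqrt{t-s}}\,ds .
\end{equation}
Let $\eta\to0$. Then $\Phi(t,x)\to F_t(a)$. The variable under the expectation tends
to $1$ on $\{\varsigma>t\}$, tends to $0$ on
$\{\varsigma<t,\ \delta(Y_\varsigma)\le0\}$, and lies in $[0,1]$ on $E$. Every limit
point of the expectation thus lies between $\p^x(\varsigma>t)$ and
$\p^x(\varsigma>t)+\p^x(E)$. So does $u(t)$.

To bound $\p^x(E)$, fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on
$(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. The function $\chi(\delta/r)$ vanishes at
$x$, and its second derivatives are bounded by $C/r^2$. By~\eqref{eq:hd} we have
$|\A[\chi(\delta/r)]|\le Ch(r)$, so Dynkin's formula gives
$\p^x(E)\le Ch(r)\int_0^tu(s)\,ds$. Since $h(r)\le\sqrt{h(r)/(t-s)}$, we obtain
\begin{equation}\label{eq:volterra}
|u(t)-F_t(a)|\le C\sqrt{h(r)}\int_0^t\frac{u(s)}{\sqrt{t-s}}\,ds .
\end{equation}
Only countably many $t$ were excluded. By right-continuity, \eqref{eq:volterra}
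holds for all $0<t<1/h(r)$.

\subsection*{Step 4: conclusion}Bounding $G_s(a)$ by each term of the minimum in~\eqref{eq:known} gives
\begin{equation}\label{eq:abel}
\int_0^t\frac{G_s(a)}{\sqrt{t-s}}\,ds
\le\min\{2\sqrt t,\pi h(a)^{-1/2}\}\le\pi\sqrt t\,G_t(a).
\end{equation}
Let $c\in(0,1)$ and $M:=\sup\{u(t)/G_t(a):0<t\le c/h(r)\}$, which is finite.
By~\eqref{eq:known}, \eqref{eq:volterra} and~\eqref{eq:abel}, we have
$M\le C+C\sqrt c\,M$. A sufficiently small $c=c(d)$ thus gives $M\le2C$. For every
$t<1/h(r)$, it follows that
\[
u(t)\le u(ct)\le MG_{ct}(a)\le Mc^{-1/2}G_t(a).
\]
Inserting this in~\eqref{eq:volterra} and using~\eqref{eq:abel} again gives
$|u(t)-F_t(a)|\le C\sqrt{th(r)}\,G_t(a)$. By~\eqref{eq:known}, this
is~\eqref{eq:bdry}.\qed

\section{Technical results}\label{sec:tech}

\subsection{Proof of Proposition~\ref{prop:weight}}\label{subsec:weight}

We first estimate the contribution of a single face.

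\begin{lem}\label{lem:scales}
Assume {\normalfont(U)}. For all $t,r>0$,
\begin{gather}
\p(|X_t|\le r)\le6(th(r))^{-1/2},\label{eq:conc}\\
2r\int_0^\infty p_s(r)\frac{ds}{s}
\le\int_0^\infty\E[\omega(R(s)/r)]\frac{ds}{s}\le20 .\label{eq:scales}
\end{gather}
\end{lem}

\begin{proof}
The density $\nu$ is a mixture of indicators of symmetric intervals, and
$1-s^{-1}\sin s\ge\frac17\min\{1,s^2\}$. Hence $\psi(\xi)\ge\frac17h(1/|\xi|)$. In
particular, $\psi(v/r)\ge\frac17v^2h(r)$ for $|v|\le1$. The function
$2(1-\cos y)/y^2=\int_{-1}^1(1-|v|)\cos(vy)\,dv$ is non-negative and exceeds $9/10$
on $[-1,1]$. Therefore
\[
\p(|X_t|\le r)\le\frac{10}{9}\int_{-1}^1e^{-t\psi(v/r)}dv
\le\frac{10}{9}\sqrt{\frac{7\pi}{th(r)}},
\]
which gives~\eqref{eq:conc}.

For a fixed $R>0$, we have $\E[UR;UR\le r]=\frac r2\,\omega(R/r)$. Thus
\[
\E[\omega(R(s)/r)]=\frac2r\,\E\big[|X_s|;|X_s|\le r\big].
\]
The right side is at least $2rp_s(r)$, because $p_s$ is non-increasing on
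$(0,\infty)$. By Jensen's inequality, \eqref{eq:pruitt} and~\eqref{eq:conc}, it is at
most $2\min\{(sh(r))^{1/2},6(sh(r))^{-1/2}\}$. The integral of this bound against
$ds/s$ equals $8\sqrt6<20$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
We use the following description of Poisson--Dirichlet laws~\cite[Ch.~9]{Kin}. Take
a Poisson process on $(0,\infty)$ with intensity $\gamma e^{-s}ds/s$ and divide its
points by their sum. The normalised points are independent of the sum, and their
mean measure is $\gamma s^{-1}(1-s)^{\gamma-1}ds$ on $(0,1)$. For $\gamma=1$ they
have the law of the unordered collection $\{\ell_i/T\}$.

The signs split the Poisson process with $\gamma=1$ into two independent ones with
$\gamma=1/2$. Put $T':=\sum_{i:\theta_i=-1}\ell_i=T-\sum_{i:\theta_i=1}\ell_i$, which
is $\G$-measurable. It follows that $\{\ell_i/T':\theta_i=-1\}$ is independent of $\G$
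and has mean measure $\frac12s^{-1}(1-s)^{-1/2}ds$. The $R_i$ are conditionally
independent given the lengths. The conditional expectation in the proposition
therefore equals
\[
\frac12\int_0^{T'}\E[\omega(R(t)/r)]\big|_{r=\varrho}
\Big(1-\frac t{T'}\Big)^{-1/2}\frac{dt}{t}.
\]
By~\eqref{eq:scales}, the integral over $(0,T'/2)$ is at most $20\sqrt2$. Since
$\omega\le1$, the integral over $(T'/2,T')$ is at most $2\sqrt2$. The whole
expression is thus at most $11\sqrt2<16$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:curv}}\label{subsec:curv}

Fix $y\in\U$, and put $b_0:=\delta(y)$ and $\mathbf n:=\nabla\delta(y)$, a unit
vector. By isotropy, $\A_1\phi(b_0)$ is the value at $z=0$ of $\A$ applied to
$z\mapsto\phi(b_0+z\cdot\mathbf n)$. Hence the difference to be estimated equals
\begin{equation}\label{eq:difference}
\frac{\sigma^2}{2}\phi'(b_0)\Delta\delta(y)
+\int_{\R^d}\big[\phi(\delta(y+z))-\phi(b_0+z\cdot\mathbf n)\big]\Pi(dz).
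\end{equation}
If $\sigma>0$, then $h(s)\ge\sigma^2/s^2$ and so $\phi'\le\beta/\sigma$. As
$|\Delta\delta(y)|\le C/r$, the first term is bounded by
$C\beta\sigma/r\le C\beta\sqrt{h(r)}$. By~\eqref{eq:hd}, the set $\{|z|>r/8\}$
contributes at most $Ch(r)$ to the integral. The remaining part vanishes if $d=1$,
so let $d\ge2$.

Let $z$ be uniformly distributed on the sphere of radius $s\le r/8$. Put
$c:=z\cdot\mathbf n/s$ and $\kappa:=2s/r\le1/4$. Since $|y|>r/2$,
\[
|\delta(y+z)-b_0-sc|=\frac{s^2(1-c^2)}{|y+z|+|y|+z\cdot y/|y|}\le s\kappa(1-c^2).
\]
The mean absolute value of the integrand in~\eqref{eq:difference} is therefore at
most
\begin{equation}\label{eq:sphere}
\int_\R s\,\phi'(b_0+sv)\,\p\big(|v-c|\le\kappa(1-c^2)\big)\,dv .
\end{equation}
The inequality $|v-c|\le\kappa(1-c^2)$ forces $|v|\le1$ and
$|v^2-c^2|\le(1-c^2)/2$. It thus confines $c$ to an interval of length
$4\kappa(1-v^2)$, and to values with $1-c^2\ge\frac23(1-v^2)$. The density of $c$ is
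$C(1-c^2)^{(d-3)/2}\le C(1-c^2)^{-1/2}$. So the probability in~\eqref{eq:sphere} is
at most $C\kappa\mathbf 1_{\{|v|\le1\}}$, and~\eqref{eq:sphere} is at most
\[
C\kappa\big(\phi(b_0+s)-\phi(b_0-s)\big)\le C\beta\,\frac{s}{r}\,h(s)^{-1/2}.
\]

It remains to integrate over the radius. Put
$I(s):=\int_{|z|\le s}|z|^2\Pi(dz)$, so that $I(s)\le d\,s^2h(s)$ by~\eqref{eq:hd}.
Then
\[
\int_{|z|\le r}\frac{|z|}{\sqrt{h(|z|)}}\,\Pi(dz)
\le\sqrt d\int_{(0,r]}\frac{dI(s)}{\sqrt{I(s)}}
\le2\sqrt{d\,I(r)}\le2d\,r\sqrt{h(r)} .
\]
Hence the set $\{|z|\le r/8\}$ contributes at most $C\beta\sqrt{h(r)}$.\qed

\section{Final remarks}\label{sec:final}

\noindent(i) We have not tried to optimise the exponent $32$, and we do not know its
best value.

\noindent(ii) Unimodality gives the uniform factors $U_i$, and hence log-concave
conditional densities. Symmetry allows an ascending face to be exchanged for a
descending one, and it enters Lemma~\ref{lem:scales}. Asymmetric processes are not
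covered by our argument.

\noindent(iii) The proof of Theorem~\ref{thm:bdry} uses Theorem~\ref{thm:main} only
through the concentration bound~\eqref{eq:window}. We do not decide
whether~\eqref{eq:bdry} holds for all isotropic processes in the plane that are not
unimodal.

\appendix
\section{The planar case}

\begin{prop}
Let $Y$ be the isotropic pure-jump L\'evy process in $\R^2$ whose L\'evy measure is
the sum of $|z|^{-2}\mathbf 1_{\{|z|<1\}}dz$ and the uniform probability measure on
the unit circle. Then $V$ is not Lipschitz on $[1/2,1]$. In particular,
\eqref{eq:H} fails.
\end{prop}

\begin{proof}
Write $X=X'+X''$, where the independent summands correspond to the two parts of the
L\'evy measure. Thus $X''$ is compound Poisson of rate one, and its jumps $J$ have
density $\pi^{-1}(1-y^2)^{-1/2}$ on $(-1,1)$. Let $\eta\in(0,1/4)$ and
$L:=\log(1/\eta)$. Below, $c,c_0,C>0$ do not depend on $\eta$.

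The Pruitt functions of $X$ and $X'$ at $\eta/4$ are at most $CL$.
By~\eqref{eq:pruitt}, there is $c_0\in(0,1)$ such that $\p(|X'_t|<\eta/4)\ge1/2$ for
$t\le c_0/L$. By~\eqref{eq:known}, $V(\eta)\ge cL^{-1/2}$. Restricting to the event
that $X''$ has jumped exactly once gives
\[
\mu\big((1-2\eta,1-\eta]\big)\ge\frac12\,
\p\Big(1-\tfrac74\eta\le J\le1-\tfrac54\eta\Big)\int_0^{c_0/L}e^{-t}dt
\ge c\sqrt\eta\,L^{-1}.
\]
Integrating~\eqref{eq:steutel} over $(1-2\eta,1]$, we obtain
\[
V(1)-V(1-2\eta)\ge\tfrac12\,\mu\big((1-2\eta,1-\eta]\big)V(\eta)
\ge c\sqrt\eta\,L^{-3/2}.
\]
The right side is not $O(\eta)$ as $\eta\to0$. On the other hand, \eqref{eq:H} at any
$x\in(1/4,1/2)$ where $V'(x)$ is finite would make $V$ Lipschitz on $[1/2,1]$.
\end{proof}

\end{document}
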